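\documentclass[12pt]{article}

\usepackage{mathtools,amssymb,amsthm,enumitem,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathcal{U}_\ep}
\newcommand{\ahom}{a^{\mathrm{hom}}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\m}{m}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fibre Homogenisation by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
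\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main results of Cooper and Waurick on fibre homogenisation: the abstract resolvent estimate, and the fibre homogenisation theorem for non-selfadjoint elliptic systems with periodic coefficients. The first follows from the second resolvent identity. The second follows from an energy estimate, because the fibre-dependent corrector leaves no error in the principal part of the equation. The resulting error constant is explicit and does not depend on the upper bound of the leading coefficient. An example shows that the classical homogenised operator admits no such constant.
\end{abstract}

\section{Introduction}

The subject of this article is the behaviour, for small $\ep$, of resolvents of operators that decompose into fibres. The model case is the elliptic system
\begin{equation}\label{eq:ep}
-\dive a\big(\tfrac{\cdot}{\ep}\big)\grad u_\ep+s\big(\tfrac{\cdot}{\ep}\big)u_\ep=f\quad\text{in }\R^d
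\end{equation}
with periodic coefficients. The Gelfand transform turns it into a family of problems on the unit cell, indexed by a quasi-momentum $\theta$. One seeks a simpler equation whose solution lies within $\kappa\ep\|f\|$ of $u_\ep$ in $L^2(\R^d)$.

For the classical homogenised equation, such an estimate was proved by Birman and Suslina \cite{BiSu} using perturbation theory at the bottom of the spectrum. Zhikov and Pastukhova \cite{ZhPa} work in physical space, with a shifted or smoothed first-order approximation and a potential for the flux. Non-selfadjoint operators are treated by Senik \cite{Se}. Among later fibre-wise arguments, Cherednichenko and D'Onofrio \cite{ChDO} expand the solution of a scalar equation in powers of $\ep$ and estimate a remainder defined by an auxiliary problem. Cooper, Kamotski and Smyshlyaev \cite{CKS} construct a hierarchy of approximations for a broad class of non-negative forms.

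Cooper and Waurick \cite{CW} introduced a different approximation, in which the homogenised tensor $\ahom(\theta)$ depends on the fibre. Their main result has an abstract form, \cite[Theorem 2.2]{CW}, and a concrete form, the fibre homogenisation theorem \cite[Theorem 3.1]{CW}. The former is proved by a block decomposition, a Neumann series and two coupled formulae for the resolvent. The latter is deduced by rewriting \eqref{eq:ep} as a first-order system on a $\theta$-dependent space. This calls for closed-range results, a weak continuity argument, and the identification of $\ahom(\theta)^{-1}$ with a compression of the inverse of a compression of $a$. Another route would be to prove the classical estimate first, and then to compare $\ahom(\theta)$ with $\ahom(0)$.

Here we prove both theorems directly and independently of each other. In each case there is an orthogonal projection $P$ such that $1-P$ is of order $\ep$ on solutions. Replacing the bounded part $M$ of the operator by $PMP$ therefore costs only $O(\ep)$. In Section \ref{s:abs} this is the whole proof. In Section \ref{s:pde} we need one more observation: the lowest Fourier mode of the fibre-homogenised solution, plus its corrector, solves \emph{exactly} the original fibre equation with $s$ replaced by $PsP$ and with projected right-hand side. The principal part thus produces no residual. We need no first-order system, compactness, spectral theory, flux potential, smoothing or asymptotic expansion, and all $\ep$ and $\theta$ are treated at once.

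The ingredients have predecessors. The projection $P$, the tensor $\ahom(\theta)$ and the elementary Lemmas \ref{l:inv}, \ref{l:P} and \ref{l:cell}, which we reprove, are all in \cite{CW}. Correcting a function by solving the equation in the kernel of a projection is the idea of the variational multiscale method \cite{HFMQ} and of the orthogonal decomposition of M{\aa}lqvist and Peterseim \cite{MaPe}. Our energy estimate is modelled on the error bound for the ideal version of the latter method; see \cite{GaPe,PVV} for its links with periodic homogenisation. The closest fibre-wise argument we know is that of \cite{CKS}, where a $\theta$-dependent corrector serves as an intermediate step for Hermitian forms. Exact equations for averaged solutions, with a frequency-dependent tensor, are also known in stochastic homogenisation; see \cite{DGL} and \cite[Section 2.2]{DLP}, where the approach is attributed to Conlon, Naddaf and Sigal. Our contribution is to combine these ideas into a direct proof.

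The shorter arguments also give stronger statements. The abstract theorem loses a hypothesis and has a smaller constant. In the fibre homogenisation theorem the constant no longer depends on $\|a\|_\infty$. In Section \ref{s:cl} we recover the classical estimate and show that it cannot have this uniformity. Beyond textbook Hilbert space theory, the proofs of the three theorems quote only the basic mapping properties of the Gelfand transform.

\section{The abstract resolvent estimate}\label{s:abs}

Inner products are linear in the first argument. Let $(H_\theta)_{\theta\in\Theta}$ be Hilbert spaces, indexed by a non-empty set $\Theta$. For each $\theta$, let $M(\theta)\in L(H_\theta)$ and let $A(\theta)$ be a densely defined operator in $H_\theta$. We put $\mathcal{B}_\ep(\theta)\coloneqq M(\theta)+\tfrac1\ep A(\theta)$ for $\ep>0$.

\begin{hypothesis}\label{h:abs}
There are $c>0$ and orthogonal decompositions $H_\theta=N(\theta)\oplus R(\theta)$, with orthogonal projections $\pi_{N(\theta)}$ and $\pi_{R(\theta)}$, such that for all $\theta\in\Theta$:
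\begin{enumerate}[label=(\alph*),nosep]
\item $A(\theta)^*=-A(\theta)$, $\Re M(\theta)\ge c$, and $\|M\|_\infty\coloneqq\sup_\theta\|M(\theta)\|<\infty$;
\item $\pi_{R(\theta)}A(\theta)\subseteq A(\theta)\pi_{R(\theta)}$;
\item the part $A_R(\theta)$ of $A(\theta)$ in $R(\theta)$ is boundedly invertible, and $C_R\coloneqq\sup_\theta\|A_R(\theta)^{-1}\|<\infty$.
\end{enumerate}
\end{hypothesis}

Our first goal is the following estimate.

\begin{theorem}\label{t:abs}
Assume Hypothesis \ref{h:abs} and put $\mu\coloneqq\|M\|_\infty/c$. For all $\ep>0$ and $\theta\in\Theta$, both inverses below exist in $L(H_\theta)$, and
\[
\big\|\mathcal{B}_\ep(\theta)^{-1}-\big(\pi_{N(\theta)}M(\theta)\pi_{N(\theta)}+\tfrac1\ep A(\theta)\big)^{-1}\big\|\le C_R\,\mu(2+\mu)\,\ep .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{CW}, which has the larger constant $2C_R(1+\mu)^2+C_R$ and assumes in addition that $A(\theta)\pi_{N(\theta)}$ is bounded and that $\ep<1/(2C_R\|M\|_\infty)$. The consequences drawn from that theorem in \cite{CW}, such as the resolvent estimate for the Maxwell system, are not repeated here.
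\end{remark}

The only preparation is a standard fact.

\begin{lemma}\label{l:inv}
Let $A$ be skew-selfadjoint in a Hilbert space $H$, and let $M\in L(H)$ satisfy $\Re M\ge c>0$. Then $M+A\colon\dom(A)\to H$ is bijective and $\|(M+A)^{-1}\|\le1/c$.
\end{lemma}

\begin{proof}
Since $c\|u\|^2\le\Re\langle(M+A)u,u\rangle$, the closed operator $M+A$ is bounded below by $c$, and so has closed range. The same bound for its adjoint $M^*-A$ shows that the range is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abs}]
We drop $\theta$ and write $P\coloneqq\pi_N$, $Q\coloneqq\pi_R$ and $B_0\coloneqq PMP+\frac1\ep A$. Both projections commute with $A$, so $B_0$ is the direct sum of its parts in $N$ and $R$. The part in $R$ is $\frac1\ep A_R$. The part in $N$ is also that of $(PMP+cQ)+\frac1\ep A$, an operator which commutes with $P$ and to which Lemma \ref{l:inv} applies. Hence $B_0$ is boundedly invertible, with
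\[
\|B_0^{-1}Q\|\le C_R\,\ep,\qquad\|B_0^{-1}P\|\le1/c .
\]
Let $\|f\|=1$. By Lemma \ref{l:inv}, $u\coloneqq\mathcal{B}_\ep^{-1}f$ exists and $\|Mu\|\le\mu$. From $A_RQu=\ep Q(f-Mu)$ we get $\|Qu\|\le C_R(1+\mu)\ep$. Finally,
\[
f-B_0u=(M-PMP)u=QMu+PMQu,
\]
and therefore
\[
\|B_0^{-1}f-u\|\le C_R\,\ep\,\|Mu\|+\mu\|Qu\|\le C_R\,\mu(2+\mu)\,\ep .\qedhere
\]
\end{proof}

\section{The fibre homogenisation theorem for periodic elliptic systems}\label{s:pde}

From now on, $Y\coloneqq(0,1)^d$, $\Theta\coloneqq[-\pi,\pi)^d$, and $e_k(y)\coloneqq e^{\ii k\cdot y}$ for $k\in\R^d$. The spaces $\C^n$ and $\C^{n\times d}$ carry the Euclidean norm $|\cdot|$. For functions on $Y$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(Y)$. We consider $\Z^d$-periodic coefficients
\begin{equation}\label{eq:coef}
a\in L^\infty(\R^d;L(\C^{n\times d})),\quad s\in L^\infty(\R^d;L(\C^n)),\qquad\Re a\ge\nu,\quad\Re s\ge\nu\quad\text{a.e.},
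\end{equation}
where $\nu>0$. No symmetry is assumed. The mean $\m(s)\coloneqq\int_Ys$ also satisfies $\Re\m(s)\ge\nu$.

Let $H^1_\theta(Y)$ be the closure in $H^1(Y)$ of the smooth functions with $\phi(\cdot+z)=e^{\ii\theta\cdot z}\phi$ for all $z\in\Z^d$, and set
\[
V_\theta\coloneqq[H^1_\theta(Y)]^n,\qquad W_\theta\coloneqq\Big\{\phi\in V_\theta\,;\ \int_Y\phi\,\overline{e_\theta}=0\Big\}.
\]
We write $\grad_\theta$ for the gradient $\nabla$ with domain $V_\theta$, and $\dive_\theta\coloneqq-\grad_\theta^*$. Likewise, $\grad$ has domain $[H^1(\R^d)]^n$ and $\dive\coloneqq-\grad^*$. For $X\in\C^{n\times d}$, the corrector $N_\theta X\in W_\theta$ and the fibre-homogenised tensor $\ahom(\theta)$ are defined by
\begin{gather}
\langle a(\nabla N_\theta X+e_\theta X),\nabla\phi\rangle=0\qquad(\phi\in W_\theta),\label{eq:cell}\\
\ahom(\theta)X\coloneqq\int_Ya(\nabla N_\theta X+e_\theta X)\,\overline{e_\theta}.\label{eq:ahom}
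\end{gather}

The Gelfand transform is given, for $f\in C_c(\R^d)$, by
\[
(\U f)(\theta,y)\coloneqq\Big(\frac{\ep}{2\pi}\Big)^{d/2}\sum_{z\in\Z^d}f\big(\ep(y+z)\big)e^{-\ii\theta\cdot z},
\]
and acts componentwise on vectors and matrices. We use the following standard properties; see, for example, \cite[Section 4]{Ku}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\U$ extends to a unitary map of $L^2(\R^d)$ onto $L^2(\Theta;L^2(Y))$, and $\U\,b(\cdot/\ep)=b\,\U$ for every bounded periodic $b$.
\item\label{G2} $f\in H^1(\R^d)$ if, and only if, $\U f\in L^2(\Theta;H^1(Y))$ and $(\U f)(\theta)\in H^1_\theta(Y)$ for a.e.\ $\theta$. In that case $\U\nabla f=\ep^{-1}\nabla_y\,\U f$.
\end{enumerate}

We can now state the central result.

\begin{theorem}[Fibre homogenisation theorem]\label{t:fib}
Assume \eqref{eq:coef}. For every $\theta\in\Theta$, problem \eqref{eq:cell} is uniquely solvable and $\Re\ahom(\theta)\ge\nu$. For all $\ep>0$,
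\[
\Big\|\big(-\dive a\big(\tfrac\cdot\ep\big)\grad+s\big(\tfrac\cdot\ep\big)\big)^{-1}-\U^{-1}\int_\Theta^\oplus\big(-\ep^{-2}\dive_\theta\ahom(\theta)\grad_\theta+\m(s)\big)^{-1}d\theta\;\U\Big\|\le\kappa\ep
\]
in the operator norm of $[L^2(\R^d)]^n$, where
\[
\kappa\coloneqq\frac{3+2\sigma}{\pi\nu},\qquad\sigma\coloneqq\frac{\|s\|_\infty}{\nu}.
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.1]{CW} with an explicit constant. The coordinate formulae stated there are \eqref{eq:cell} and \eqref{eq:ahom} for the matrix units $X$, with $(aX)_{ij}=\sum_{k,l}a_{ijkl}X_{kl}$. The proof in \cite{CW} applies the abstract theorem with $c=\nu/(\|a\|_\infty^2+1)$, so its constant grows with $\|a\|_\infty$.
\end{remark}

We begin with two short lemmas, then prove the estimate on a single fibre, and finally integrate over $\theta$. For fixed $\theta$, define orthogonal projections, acting on vector- and matrix-valued functions alike, by
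\[
P\phi\coloneqq e_\theta\int_Y\phi\,\overline{e_\theta},\qquad Q\coloneqq1-P .
\]
Note that $P\phi\in V_\theta$ and $Q\phi\in W_\theta$ whenever $\phi\in V_\theta$.

\begin{lemma}\label{l:P}
For $\theta\in\overline\Theta$ and $\phi\in V_\theta$, one has $\nabla P\phi=P\nabla\phi$ and $\|Q\phi\|\le\pi^{-1}\|\nabla\phi\|$.
\end{lemma}

\begin{proof}
The functions $e_k$, $k\in\theta+2\pi\Z^d$, form an orthonormal basis of $L^2(Y)$. If $\phi$ has coefficients $\phi_k$, then integration by parts shows that $\nabla\phi$ has coefficients $\phi_k\otimes\ii k$. The projection $P$ retains the term $k=\theta$, and $|k|\ge\pi$ for all other terms.
\end{proof}

\begin{lemma}\label{l:cell}
For $\theta\in\overline\Theta$, problem \eqref{eq:cell} is uniquely solvable and $\Re\ahom(\theta)\ge\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:P}, the form $\langle a\nabla\cdot,\nabla\cdot\rangle$ is coercive on $W_\theta$, so the Lax--Milgram lemma applies. The field $E\coloneqq\nabla N_\theta X+e_\theta X$ satisfies $PE=e_\theta X$. Taking $\phi=N_\theta X$ in \eqref{eq:cell}, we find
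\[
\Re\langle\ahom(\theta)X,X\rangle_{\C^{n\times d}}=\Re\langle aE,e_\theta X\rangle=\Re\langle aE,E\rangle\ge\nu\|E\|^2\ge\nu|X|^2 .\qedhere
\]
\end{proof}

Given $F\in[L^2(Y)]^n$, the original and the homogenised fibre problems are to find $u,v\in V_\theta$ with
\begin{align}
\ep^{-2}\langle a\nabla u,\nabla\phi\rangle+\langle su,\phi\rangle&=\langle F,\phi\rangle\qquad(\phi\in V_\theta),\label{eq:u}\\
\ep^{-2}\langle\ahom(\theta)\nabla v,\nabla\phi\rangle+\langle\m(s)v,\phi\rangle&=\langle F,\phi\rangle\qquad(\phi\in V_\theta).\label{eq:v}
\end{align}
Both forms are coercive, with constant $\nu$, for the norm $\|\phi\|_\ep\coloneqq(\ep^{-2}\|\nabla\phi\|^2+\|\phi\|^2)^{1/2}$. So $u$ and $v$ exist, are unique, and satisfy
\begin{equation}\label{eq:en}
\|u\|_\ep,\ \|v\|_\ep\le\nu^{-1}\|F\| .
\end{equation}
The next proposition carries the whole asymptotic analysis.

\begin{proposition}\label{p:fib}
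For all $\ep>0$, $\theta\in\Theta$ and $F\in[L^2(Y)]^n$, one has $\|u-v\|\le\kappa\ep\|F\|$.
\end{proposition}

\begin{proof}
Let $\|F\|=1$. Define $X\in\C^{n\times d}$ by $e_\theta X=\nabla Pv=P\nabla v$, and set
\[
w\coloneqq Pv+N_\theta X .
\]
Then $Pw=Pv$, and the definitions of $\ahom(\theta)$ and $\m(s)$ say that
\begin{equation}\label{eq:mean}
P(a\nabla w)=P(\ahom(\theta)\nabla v),\qquad P(sPw)=P(\m(s)v).
\end{equation}
For $\phi\in V_\theta$, the cell problem \eqref{eq:cell} gives $\langle a\nabla w,\nabla Q\phi\rangle=0$. As $\nabla P\phi$ lies in the range of $P$, it follows that
\[
\langle a\nabla w,\nabla\phi\rangle=\langle a\nabla w,\nabla P\phi\rangle=\langle\ahom(\theta)\nabla v,\nabla P\phi\rangle .
\]
Thus \eqref{eq:v}, tested with $P\phi$, becomes an exact equation for $w$:
\begin{equation}\label{eq:w}
\ep^{-2}\langle a\nabla w,\nabla\phi\rangle+\langle sPw,P\phi\rangle=\langle F,P\phi\rangle\qquad(\phi\in V_\theta).
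\end{equation}
By \eqref{eq:en}, $\|Pw\|\le1/\nu$ and $\|\nabla v\|\le\ep/\nu$. Taking $\phi=w$ in \eqref{eq:w} gives $\|\nabla w\|\le\ep/\nu$ as well. Hence, by Lemma \ref{l:P},
\begin{equation}\label{eq:Q}
\|Qv\|,\ \|Qw\|\le\frac{\ep}{\pi\nu}.
\end{equation}
Subtracting \eqref{eq:u} from \eqref{eq:w}, we see that $r\coloneqq w-u$ satisfies
\[
\ep^{-2}\langle a\nabla r,\nabla\phi\rangle+\langle sr,\phi\rangle=\langle sQw,\phi\rangle+\langle sPw-F,Q\phi\rangle\qquad(\phi\in V_\theta).
\]
Here $\|sQw\|\le\sigma\ep/\pi$, $\|sPw-F\|\le\sigma+1$, and $\|Q\phi\|\le(\ep/\pi)\|\phi\|_\ep$. The choice $\phi=r$ therefore yields
\begin{equation}\label{eq:r}
\|r\|_\ep\le\frac{1+2\sigma}{\pi\nu}\,\ep .
\end{equation}
Since $u-v=Qw-Qv-r$, the claim follows from \eqref{eq:Q} and \eqref{eq:r}.
\end{proof}

To form the direct integrals we need measurability in $\theta$. The Lipschitz bound in the next lemma comes from the same argument, and is used only in Section \ref{s:cl}.

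\begin{lemma}\label{l:cont}
The map $\ahom$ is Lipschitz continuous on $\Theta$. For fixed $\ep$, the operators $F\mapsto u$ and $F\mapsto v$, from $[L^2(Y)]^n$ to $[H^1(Y)]^n$, are norm-continuous in $\theta$.
\end{lemma}

\begin{proof}
Multiplication by $e_\theta$ maps $V_0$ onto $V_\theta$ and $W_0$ onto $W_\theta$, and $\nabla(e_\theta\psi)=e_\theta(\nabla\psi+\psi\otimes\ii\theta)$. With $N_\theta X=e_\theta\psi$, problem \eqref{eq:cell} becomes a linear equation for $\psi$ in the fixed space $W_0$, whose bounded operator and right-hand side are polynomials in $\theta$. The operator is invertible for $\theta\in\overline\Theta$, by coercivity. Inversion is smooth on the open set of invertible operators, so $\psi$ and
\[
\ahom(\theta)X=\int_Ya(\nabla\psi+\psi\otimes\ii\theta+X)
\]
are smooth in a neighbourhood of the compact convex set $\overline\Theta$. This proves the first claim. The same substitution turns \eqref{eq:u} and \eqref{eq:v} into coercive problems on $V_0$ that depend norm-continuously on $\theta$. The second claim follows, since multiplication by $e_\theta$ is norm-continuous in $\theta$ on $L^2(Y)$ and on $H^1(Y)$.
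\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fib}]
The first assertion is Lemma \ref{l:cell}. For $f\in[L^2(\R^d)]^n$, let $u(\theta)$ and $v(\theta)$ solve \eqref{eq:u} and \eqref{eq:v} with $F=(\U f)(\theta)$. By Lemma \ref{l:cont} and \eqref{eq:en}, both belong to $L^2(\Theta;[H^1(Y)]^n)$. In particular, $\U^{-1}u\in[H^1(\R^d)]^n$ by \ref{G2}. For $g\in[H^1(\R^d)]^n$, take $\phi=(\U g)(\theta)$ in \eqref{eq:u} and integrate over $\Theta$. By \ref{G1} and \ref{G2}, the result is the weak form of \eqref{eq:ep} for $\U^{-1}u$. That problem is coercive and has a unique solution, so
\begin{equation}\label{eq:dec}
\big(-\dive a\big(\tfrac\cdot\ep\big)\grad+s\big(\tfrac\cdot\ep\big)\big)^{-1}=\U^{-1}\int_\Theta^\oplus\big(-\ep^{-2}\dive_\theta a\grad_\theta+s\big)^{-1}d\theta\;\U .
\end{equation}
The difference of operators in the theorem therefore maps $f$ to $\U^{-1}(u-v)$. By Proposition \ref{p:fib} and unitarity, this function has norm at most $\kappa\ep\|f\|_{L^2(\R^d)}$.
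\end{proof}

\begin{remark}
The flux estimate \cite[Proposition 3.16]{CW}, obtained there from the first-order system, also follows. Let $\|F\|=1$ and $q\coloneqq\ep^{-1}(a\nabla u-\ahom(\theta)\nabla v)$. By \eqref{eq:mean} and \eqref{eq:r},
\[
\|Pq\|=\ep^{-1}\|P(a\nabla r)\|\le\|a\|_\infty\kappa\ep .
\]
For $\phi\in W_\theta$, \eqref{eq:u}--\eqref{eq:en} and Lemma \ref{l:P} give
\[
|\langle q,\nabla\phi\rangle|=\ep\,|\langle\m(s)v-su,\phi\rangle|\le2\sigma\pi^{-1}\ep\,\|\nabla\phi\| .
\]
So the orthogonal projection of $q$ onto $e_\theta\C^{n\times d}\oplus\nabla W_\theta$ is $O(\ep)$, uniformly in $\theta$.
\end{remark}

\section{Comparison with the classical homogenised operator}\label{s:cl}

At $\theta=0$, formulae \eqref{eq:cell} and \eqref{eq:ahom} define the classical homogenised tensor. We now recover the classical estimate, \cite[Theorem 4.1]{CW}, by applying the matrix computation of \cite[Proposition 4.4]{CW} to every Fourier mode. An example then separates the two approximations.

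\begin{theorem}\label{t:cl}
Assume \eqref{eq:coef}, and let $L$ be a Lipschitz constant of $\ahom$ on $\Theta$. For all $\ep>0$,
\[
\Big\|\big(-\dive a\big(\tfrac\cdot\ep\big)\grad+s\big(\tfrac\cdot\ep\big)\big)^{-1}-\big(-\dive\ahom(0)\grad+\m(s)\big)^{-1}\Big\|\le(\kappa+L\nu^{-2})\,\ep .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t:fib}, and by \eqref{eq:dec} for the constant coefficients $\ahom(0)$ and $\m(s)$, it suffices to compare the inverses of $-\ep^{-2}\dive_\theta b\grad_\theta+\m(s)$ for $b=\ahom(\theta)$ and $b=\ahom(0)$. Both operators are block diagonal with respect to the spaces $e_k\C^n$, $k\in\theta+2\pi\Z^d$, with blocks
\[
\xi\mapsto\ep^{-2}\big(b(\xi\otimes k)\big)k+\m(s)\xi .
\]
Fix $k$, call the two blocks $S$ and $S_0$, and put $t\coloneqq|k|/\ep$. Then $\Re S,\Re S_0\ge\nu(1+t^2)$. Since $|\theta|\le|k|$, we also have $\|S-S_0\|\le L|\theta|t^2\le L\ep t^3$. Hence
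\[
\|S^{-1}-S_0^{-1}\|=\|S^{-1}(S_0-S)S_0^{-1}\|\le\frac{L\ep\,t^3}{\nu^2(1+t^2)^2}\le L\nu^{-2}\ep .\qedhere
\]
\end{proof}

\subsection*{An example in which the classical estimate is not uniform in $a$}

Thin, highly conducting cylinders are a well-known source of non-local effects in homogenisation; see \cite{BeBo}. They show that the constant in Theorem \ref{t:cl}, unlike that in Theorem \ref{t:fib}, cannot be bounded in terms of $\nu$ and $\|s\|_\infty$ alone.

Take $n=1$, $d=3$ and $s=\nu=1$. For $0<\rho<\frac12$, let $D_\rho$ be the disc of radius $\rho$ centred at $(\frac12,\frac12)$, and let $a_\rho$ be the periodic extension of
\[
a_\rho(y)\coloneqq\diag\big(1,\ 1,\ 1+|D_\rho|^{-1}\chi_{D_\rho}(y_1,y_2)\big)\qquad(y\in Y).
\]
The columns of $a_\rho$ are divergence-free. So $N_0=0$ and $\ahom_\rho(0)=\diag(1,1,2)$ for every $\rho$.

Fix $\ep$ and $f$, and let $\rho\to0$. The solutions $u_\rho$ of \eqref{eq:ep} with $a=a_\rho$ are bounded in $H^1(\R^3)$. Any weak limit point satisfies $-\Delta u+u=f$ against all test functions that vanish near the axes of the cylinders. These test functions are dense in $H^1(\R^3)$, because lines have zero capacity. Hence $u_\rho\rightharpoonup(1-\Delta)^{-1}f$. By weak lower semicontinuity of the norm, the lower limit as $\rho\to0$ of the left-hand side in Theorem \ref{t:cl} is at least
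\[
\big\|(1-\Delta)^{-1}-(1-\Delta-\partial_3^2)^{-1}\big\|\ge\tfrac12-\tfrac13=\tfrac16,
\]
as one sees by evaluating the symbols at $(0,0,1)$. This holds for every $\ep>0$. In contrast, the error in Theorem \ref{t:fib} is at most $5\ep/\pi$ for all $\rho$.

\end{document}
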